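\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\vspace*{2mm}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theo]{\sc Remark}
\numberwithin{equation}{section}

\title[Bifurcation at infinity and commuting permutations]
{Bifurcation values at infinity of a polynomial $f:\C^2\to\C$ and commuting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Jelonek--Tib\u ar inequalities between the number of bifurcation values at infinity of a polynomial $f:\C^2\to\C$ and the numbers of branches at infinity of its fibers. It uses covering spaces, Euler's formula for plane graphs and a dimension count.
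\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C^2\to\C$ be a polynomial of degree $d\ge1$. A value $a\in\C$ is \emph{regular at infinity} if there are a neighbourhood $D$ of $a$ and a compact set $C\subset\C^2$ such that $f:f^{-1}(D)\setminus C\to D$ is a trivial $C^\infty$ bundle. The remaining values are the \emph{bifurcation values at infinity}, and they form a finite set $B_\infty(f)$. See \cite{CK}, \cite{Du} for other descriptions of this set, and Remark \ref{r:ball} for the variant in which $C$ is a ball.

The size of $B_\infty(f)$ was bounded by L\^e and Oka \cite{LO} by means of the Newton polygon, and by Gwo\'zdziewicz and P\l oski \cite{GP} by means of the degree. The link with branches at infinity goes back to Moh \cite{Mo}, who treated curves with a single such branch. Gwo\'zdziewicz \cite{Gw} showed that $\#(B_\infty(f)\setminus\{a\})$ never exceeds the number of branches at infinity of $f^{-1}(a)$. Jelonek and Tib\u ar \cite{JT} refined this to the theorem below. Artal Bartolo, Luengo and Melle-Hern\'andez \cite{ALM} then gave an algebraic proof and a sharpening of Gwo\'zdziewicz's bound, and showed that his bound is attained.

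Write $\nu_a$ for the number of branches at infinity of $f^{-1}(a)$, counted without multiplicities, $\nu_\gen$ for its value at a generic $a$, and $\nu_{\min}$ for its least value. The projective closures of the fibers all meet the line at infinity $L_\infty$ in the same set, whose cardinality we call $b$. Our purpose is to give a simpler proof of the following result.

\begin{theo}[{\cite[Theorem 1.1]{JT}}]\label{1}
Every polynomial $f:\C^2\to\C$ of degree $d\ge1$ satisfies:
\begin{enumerate}
\item[(a)] $\#B_\infty(f)\le\min\{\nu_\gen,\nu_{\min}+1\}$.
\item[(b)] $\#\{a\in\C\mid\nu_a<\nu_\gen\}\le\nu_\gen-b$.
\item[(c)] $\#\{a\in\C\mid\nu_a>\nu_\gen\}\le\nu_{\min}$.
\end{enumerate}
If $\nu_\gen>\frac d2$, then also:
\begin{enumerate}
\item[(d)] $\#B_\infty(f)\le\min\{\nu_\gen-1,\nu_{\min}\}$.
\item[(e)] $\#\{a\in\C\mid\nu_a>\nu_\gen\}\le\nu_{\min}-1$.
\end{enumerate}
\end{theo}

\begin{re}
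The earlier proofs all construct, in some form, the dicritical divisors of $f$. They show that $f$ induces a polynomial on each of them, and that each contributes at most one value besides the critical values of that polynomial. In \cite{Gw} this is done with Newton--Puiseux roots of the curve and of its polar, the Kuo--Lu and Eggers trees, and a theorem of Casas-Alvero on pencils. In \cite{JT} it rests on the Miyanishi--Gurjar theorem on $\C$-fibrations of normal affine surfaces, followed for (d) and (e) by intersection theory on a singular surface. In \cite{ALM} it comes from a recursive toric resolution.

The proof below omits this step altogether. The $d$ roots $y$ of $f(x,y)=t$ undergo a permutation $\sigma$ when $x$ turns around $\infty$, and a permutation $\tau_a$ when $t$ turns around $a$. From $\sigma$ we build a vector space of dimension $\nu_\gen$ on which the group generated by the $\tau_a$ acts faithfully. Euler's formula then shows that each bifurcation value at infinity uses up at least one dimension.
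\end{re}

\begin{re}
Two ingredients are classical, although we prove what we need of them. The study of $f$ at infinity through the map $(x,f)$ and its discriminant goes back to H\`a \cite{Ha} and Krasi\'nski \cite{Kr}. Lemma \ref{l1} is essentially the one-variable case of the decomposition of the homology of a generic fiber into vanishing cycles \cite{ST}, \cite{NN}; counting ranks of monodromy operators in a representation is also familiar from Scott's work \cite{Sc}. What appears to be new is the application of this decomposition to the spaces \eqref{U}.
\end{re}

\section{Proof of Theorem \ref{1}}

We begin with polynomials in one variable. Let $(D_a)_{a\in A}$ be a finite nonempty family of closed triangles in $\C$ which have a common vertex $t_0$ and are otherwise disjoint, and put $K=\bigcup_a\partial D_a$. Let $p$ be a polynomial of degree $d$ with no critical value on $K$. Lifting the loop $\partial D_a$ defines a permutation $\tau_a$ of the set $\Omega=p^{-1}(t_0)$. Let $G$ be the group generated by the $\tau_a$. On the space $V$ of functions $u:\Omega\to\C$ we define $T_au=u\circ\tau_a-u$. For a subspace $U\subset V$, we denote by $U^G$ the space of $G$-invariant functions in $U$.

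\begin{lem}\label{l1}
\begin{enumerate}
\item[(i)] The set $p^{-1}(D_a)$ is a disjoint union of closed topological discs, one for each cycle of $\tau_a$, and $p$ maps each of them onto $D_a$.
\item[(ii)] Every $G$-stable subspace $U\subset V$ satisfies $\sum_a\dim T_aU\le\dim U-\dim U^G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_a$ be the number of cycles of $\tau_a$, fixed points included, and let $g$ be the number of orbits of $G$. The compact plane surface $p^{-1}(D_a)$ has $c_a$ boundary circles, hence it has $m_a\le c_a$ components.

The plane graph $p^{-1}(K)$ has $d$ vertices, $d\cdot\#A$ edges and $g$ components. Being open and proper, $p$ maps each face onto a component of $\C\setminus K$, that is, onto the interior of a triangle or onto the unbounded component. So there are $\sum_am_a$ bounded faces, and Euler's formula reads $d-d\cdot\#A+\sum_am_a=g$.

For the standard Hermitian product on $V$ we have $T_aV=(\ker T_a)^\perp$, and hence $\sum_aT_aV=(V^G)^\perp$. Therefore
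\[
\dim\sum_aT_aV=d-g=\sum_a(d-m_a)\ \ge\ \sum_a(d-c_a)=\sum_a\dim T_aV .
\]
Equality must hold. Thus $m_a=c_a$, so each component of $p^{-1}(D_a)$ is bounded by a single circle, which gives (i). Moreover the sum $\sum_aT_aV$ is direct. So is the sum of the spaces $T_aU$, and it lies in $U$ and is orthogonal to $U^G$. This gives (ii).
\end{proof}

We turn to $f$. After a linear change of coordinates, its homogeneous part $f_d$ of degree $d$ satisfies $f_d(0,1)\ne0$. The map $\Phi=(x,f):\C^2\to\C^2$ is then proper. It is an unramified $d$-sheeted covering off the zeros of the discriminant of $f(x,y)-t$ with respect to $y$, which we write as
\[
q(t)x^N+(\text{terms of lower degree in }x),\qquad q\not\equiv0 .
\]
Put $W=\{x\in\C\mid |x|>R\}$ and $F_t=\Phi^{-1}(W\times\{t\})$. For given $t$ and large $R$, the projection $F_t\to W$ is a covering. Whenever it is a covering, the components of $F_t$ are the $\nu_t$ branches at infinity of $f^{-1}(t)$. We note that:
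\begin{enumerate}
\item[$(*)$] \emph{If $\Phi$ is unramified over $W\times D$, where $D$ is a closed disc or triangle, then $\nu_t$ is constant on $D$ and the interior of $D$ does not meet $B_\infty(f)$.}
\end{enumerate}
Indeed, $D$ is convex, so the covering $\Phi^{-1}(W\times D)$ is isomorphic to a product $F_t\times D$, while the rest of $f^{-1}(D)$ is compact.

If $q$ has no zero on a compact set $E$, then $\Phi$ is unramified over $W\times E$ for large $R$. So, by $(*)$, every $a$ with $q(a)\ne0$ is regular at infinity and has $\nu_a=\nu_\gen$.

Let $A$ consist of the zeros of $q$ together with a value $a_0$ for which $\nu_{a_0}=\nu_{\min}$. Choose $t_0\notin A$ on no line through two points of $A$, and thin triangles $D_a$ as above, with $a$ in the interior of $D_a$. Then $K\cap A=\emptyset$. Take $R$ so large that $\Phi$ is unramified over $W\times K$ and that $F_a$ has $\nu_a$ components for every $a\in A$. Lemma \ref{l1} now applies to $p_x=f(x,\cdot)$ for every $x\in W$. Fix $x_0\in W$ and let $\Omega$, $\tau_a$, $G$, $V$, $T_a$ refer to $p_{x_0}$. Let $\sigma$ be the permutation of $\Omega$ obtained by lifting the circle $\{|x|=|x_0|\}\times\{t_0\}$.

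\begin{lem}\label{l2}
If $R$ is large enough, then:
\begin{enumerate}
\item[(i)] $\sigma$ has $\nu_\gen$ cycles and commutes with every $\tau_a$.
\item[(ii)] If $\tau_a=\id$, then $a\notin B_\infty(f)$ and $\nu_a=\nu_\gen$.
\item[(iii)] The group $\langle\sigma,\tau_a\rangle$ has at most $\nu_a$ orbits.
\item[(iv)] The group $\langle\sigma,G\rangle$ has at least $b$ orbits.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The cycles of $\sigma$ correspond to the components of $F_{t_0}$, and $\pi_1(W\times K)=\pi_1(W)\times\pi_1(K)$.

(ii) As $W$ is connected, the monodromy of $p_x$ along $\partial D_a$ is trivial for every $x\in W$. By Lemma \ref{l1}(i), every $t\in D_a$ then has $d$ distinct preimages under $p_x$. So $(*)$ applies to $D_a$, which contains $t_0$.

(iii) The orbits correspond to the components of $Y=\Phi^{-1}(W\times\partial D_a)$. If $(x,y)\in F_a$, then by Lemma \ref{l1}(i) exactly one circle $\gamma$ of $p_x^{-1}(\partial D_a)$ winds around $y$. Assign to $(x,y)$ the component of $Y$ which contains $\{x\}\times\gamma$. The circles move continuously with $x$ and never meet $F_a$, so this assignment is constant on each of the $\nu_a$ components of $F_a$. It is surjective, since the disc bounded by any of the circles contains a root of $p_x-a$.

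(iv) The orbits correspond to the components of $\Phi^{-1}(W\times K)$. As $x\to\infty$, the polynomials $s\mapsto x^{-d}(f(x,xs)-t)$ tend to $f_d(1,s)$, uniformly for $t\in K$. The limit has degree $d$ and $b$ distinct roots; surround them by disjoint open discs. For large $R$, the continuous function $y/x$ maps $\Phi^{-1}(W\times K)$ into the union of these $b$ discs and takes values in each of them.
\end{proof}

It remains to count dimensions. Let $n(\omega)$ be the length of the cycle of $\sigma$ through $\omega\in\Omega$. For $k=0,1$ put
\begin{equation}\label{U}
U_k=\{u\in V\mid u(\sigma\omega)=e^{2\pi ik/n(\omega)}u(\omega)\ \text{ for all }\omega\in\Omega\}.
\end{equation}
Such a function is given by an arbitrary value at one point of each cycle, so $\dim U_k=\nu_\gen$. Since $\tau_a$ commutes with $\sigma$, it preserves the function $n$ and hence the space $U_k$. A function in $U_k\cap\ker T_a$ is determined by its values at one point of each orbit of $\langle\sigma,\tau_a\rangle$, so $\dim(U_k\cap\ker T_a)\le\nu_a$ by Lemma \ref{l2}(iii). Together with Lemma \ref{l1}(ii), this yields
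\begin{equation}\label{count}
\dim T_aU_k\ge\nu_\gen-\nu_a,\qquad\qquad
\sum_{a\in A}\dim T_aU_k\le\nu_\gen-\dim U_k^G .
\end{equation}

Take first $k=0$. The space $U_0^G$ consists of the functions invariant under $\langle\sigma,G\rangle$, so its dimension is at least $b$ by Lemma \ref{l2}(iv). Every $a$ with $\nu_a<\nu_\gen$ contributes at least $1$ to the sum in \eqref{count}, and (b) follows.

Now take $k=1$, and put $S=\{a\in A\mid\tau_a\ne\id\}$ and $\delta=\dim U_1^G$. Suppose that $\tau_a\omega\ne\omega$, and let $u\in U_1$ be the function supported on the $\sigma$-cycle of $\omega$ with $u(\omega)=1$. It takes the value $1$ only at $\omega$, so $T_au\ne0$. Thus every $a\in S$ contributes at least $1$ to the sum in \eqref{count}, while $a_0$ contributes at least $\nu_\gen-\nu_{\min}$. Hence
\[
\#S\le\nu_\gen-\delta,\qquad\qquad \#(S\setminus\{a_0\})\le\nu_{\min}-\delta .
\]
By Lemma \ref{l2}(ii) we have $B_\infty(f)\subset S$ and $\{a\mid\nu_a>\nu_\gen\}\subset S\setminus\{a_0\}$. This gives (a) and (c), and it gives (d) and (e) as soon as $\delta\ge1$.

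Finally, if $\nu_\gen>\frac d2$, then one of the $\nu_\gen$ cycles of $\sigma$ has length $1$. The characteristic function of the set of fixed points of $\sigma$ is then a nonzero element of $U_1^G$. So $\delta\ge1$, and the theorem is proved. \fin

\begin{re}\label{r:ball}
Some authors define $B_\infty(f)$ with a large ball in place of the compact set $C$. The definition entered the proof only through $(*)$, which holds in this form too. Indeed, over $W\times D$ the function $s=y/x$ approaches the roots of $f_d(1,\cdot)$ as $x\to\infty$, uniformly in $t$. Cauchy's estimate on the disc of radius $|x|/2$ about $x$ gives $x\,\partial s/\partial x\to0$. So, for large $|x|$, the norm $|x|\sqrt{1+|s|^2}$ has positive derivative along the lifts of the rays on which $\arg x$ and $t$ are constant. Parametrizing these lifts by the norm instead of by $|x|$ trivializes $f$ outside any large ball.
\end{re}

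\end{document}
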